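\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cF}{{\mathcal F}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{The maximum size of sum-free sets of unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Graham asked how large a subset of $\{1,\ldots,n\}$ can be if it contains no three distinct integers with $1/a+1/b=1/c$. We prove that the maximum is $\alpha n+O(n/(\log n)^{1/500})$, for a constant $\alpha$ that can be computed to any accuracy. We obtain the same result for their problems on sets in which $a+b$ never divides $ab$, or never divides $2ab$, and for sets whose reciprocals contain no three-term progression. In each case we also find the exponential growth rate of the number of such sets.

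We then consider an arbitrary dilation-invariant family of forbidden sets. Extending a theorem of Davenport and Erd\H{o}s, we show that the extremal density always converges in logarithmic density. This applies to the problem of Erd\H{o}s and Graham with sums of any length.
\end{abstract}

\maketitle

\section{Introduction}
Unit fractions are a classical source of extremal problems, many of which are collected in the book of Erd\H{o}s and Graham~\cite{EG}. Those on representing $1$ inside a colour class or a dense set were solved by Croot~\cite{Croot} and Bloom~\cite{Bloom}; see~\cite{BE} for a survey.

Here we study problems in which the forbidden relation is preserved by dilation. There are four kinds of \emph{forbidden sets}, where $a,b,c$ denote distinct positive integers:
\begin{itemize}
\item[(F1)] pairs $\{a,b\}$ with $a+b\mid ab$;
\item[(F2)] pairs $\{a,b\}$ with $a+b\mid 2ab$;
\item[(F3)] triples $\{a,b,c\}$ with $1/a+1/b=1/c$;
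\item[(F4)] triples $\{a,b,c\}$ with $1/a+1/b=2/c$.
\end{itemize}
Call a set \emph{$i$-admissible} if it contains no forbidden set of kind (F$i$). Let $f_i(n)$ be the largest size of an $i$-admissible subset of $[n]:=\{1,\ldots,n\}$, and let $g_i(n)$ be the number of such subsets. The problems of estimating $f_1,f_2,f_3$ come from~\cite[p.~37]{EG} and are Problems 327 and 302 in~\cite{EP}. The question for $f_4$ was raised by Korsky (see~\cite{Sawin}).

The odd numbers give $f_1(n)\ge n/2$. Cambie observed that the odd numbers up to $n/4$, together with $(n/2,n]$, give $f_3(n)\ge(5/8+o(1))n$. In the other direction, van Doorn proved $f_1(n)\le(25/28+o(1))n$ and $f_3(n)\le(9/10+o(1))n$; see~\cite{EP} for these bounds and later numerical refinements. Erd\H{o}s and Graham asked whether $f_2(n)=o(n)$. Sawin~\cite{Sawin} recently showed that in fact $f_2(n)\gg n$, and hence $f_4(n)\gg n$. To our knowledge, it was not known in any of the four cases that $f_i(n)/n$ converges. Our main result gives an asymptotic formula in all of them.

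\begin{theorem}\label{thm-main}
For each $i\in\{1,2,3,4\}$ there are constants $\alpha_i>0$ and $\beta_i>1$ such that
$$f_i(n)=\alpha_i n+O\left(\frac{n}{(\log n)^{1/500}}\right)\quad\text{and}\quad \log g_i(n)=n\log\beta_i+O\left(\frac{n}{(\log n)^{1/500}}\right).$$
Both constants can be computed with error at most $\varepsilon$ in $\exp\exp(O(\varepsilon^{-401}))$ steps.
\end{theorem}

The constant $\alpha_i$ is the limit of the explicit series~\eqref{eq-alpha}, each of which is an upper bound for it. We have no closed form for it, and the algorithm is too slow to give its decimal digits in practice.

\medskip
\noindent\emph{Remark 1:}
We follow the method that Liu, Pach and Palincza~\cite{LPP} used to count maximum primitive sets. One partitions $[n]$ into dilated lattices of smooth numbers, solves the problem in each lattice, and shows that the pieces can be reassembled at small cost. Such partitions appear already in~\cite{GSW}, and McNew~\cite{McNew} and Davis~\cite{Davis} applied them to further problems on the divisor graph. In that graph, every edge between two lattices has a small endpoint, so reassembly only requires discarding the small integers. This fails here. Define the \emph{height} of a pair $\{a,b\}$ to be $(a+b)/(a,b)$. For fixed $K$, the interval $[n]$ contains $\asymp n\log n$ pairs of kind (F1) and height above $K$, and by the Maier--Tenenbaum theorem~\cite{MT} almost every integer lies in one.

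\medskip
\noindent\emph{Remark 2:}
We show that a small set of integers nevertheless meets all these pairs. To find it, we restrict the number of prime factors at every scale. This device, and the inequality $\log 4<3/2$ that makes it work, are taken from Sawin~\cite{Sawin}, who credits the strategy to Stef. Sawin applies it to integers without small prime factors and obtains a lower bound. We apply it to all integers, and deduce that the lattice upper bounds are asymptotically exact.

\medskip

Erd\H{o}s and Graham also considered sums of any length (Problem 301 in~\cite{EP}). Let $f_\infty(n)$ be the largest size of a subset of $[n]$ containing no distinct $c,b_1,\ldots,b_r$ with $1/c=1/b_1+\cdots+1/b_r$. The interval $(n/2,n]$ gives $f_\infty(n)\ge n/2$. They asked whether the density $1/2$ can be beaten, both for $f_\infty$ and for $f_1$. Our estimates show that it can, and that Cambie's example is not optimal either.

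\begin{theorem}\label{thm-lower}
We have $\alpha_1>1/2$, $\alpha_3>5/8$ and $\liminf f_\infty(n)/n>1/2$.
\end{theorem}

The first inequality is left open in~\cite{Sawin}. However, we recall unrefereed online announcements from 2026, notably by D.~Della Pietra, of inexplicit improvements of this type, also obtained by adding integers without small prime factors to the classical examples. We have not been able to consult them, and we claim no priority for Theorem~\ref{thm-lower}.

We do not prove that $f_\infty(n)/n$ converges. We prove a weaker statement, which holds for every dilation-invariant problem.

\begin{theorem}\label{thm-general}
Let $\cF$ be a family of non-empty finite sets of positive integers that is closed under multiplication by positive integers. Let $f(n)$ be the largest size of a subset of $[n]$ containing no member of $\cF$, and put $\alpha=\limsup f(n)/n$. For every $\varepsilon>0$, the set of $n$ with $|f(n)/n-\alpha|>\varepsilon$ has logarithmic density zero. Moreover, $\alpha$ is the limit of the lattice bounds~\eqref{eq-alpha}.
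\end{theorem}

When $\cF$ consists of singletons, this is the theorem of Davenport and Erd\H{o}s~\cite{DE} on sets of multiples. Besicovitch's example~\cite{Bes} shows that the exceptional set cannot be removed in general.

In Section~\ref{sec-size} we derive the formula for $f_i(n)$ from a deletion statement, which is proved in Section~\ref{sec-height}. Section~\ref{sec-bounds} contains the algorithm and the proof of Theorem~\ref{thm-lower}. We adapt the argument to $g_i(n)$ in Section~\ref{sec-count}, and prove Theorem~\ref{thm-general} in Section~\ref{sec-general}. Throughout, $p$ denotes a prime, and all implied constants are effective.

\section{Size of maximum admissible subsets of $[n]$}\label{sec-size}
Fix $i$ and omit it from the notation. Put $\ell=1$ for (F1) and (F3), and $\ell=2$ for (F2) and (F4). Every forbidden set contains a pair $a\ne b$ with $a+b\mid \ell ab$, and its third element, if there is one, is $c=\ell ab/(a+b)$. Write $d=(a,b)$, $u=a/d$, $v=b/d$ and $w=u+v$, so that $w$ is the height of the pair. As $w$ is coprime to $uv$, the condition $a+b\mid\ell ab$ is equivalent to $w\mid \ell d$. Setting $k=\ell d/w$, we obtain the following parametrisation.
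\begin{itemize}
\item[$(\dagger)$] We have $\ell a=kuw$, $\ell b=kvw$ and $c=kuv$. If $a,b\le n$, then $kw^2=\ell(a+b)\le 4n$.
\end{itemize}

Let $K\ge3$. A positive integer is \emph{$K$-smooth} if all its prime factors are at most $K$, and \emph{$K$-rough} if none is. Let $M$ be the set of $K$-smooth integers and $M(x)=M\cap[1,x]$. Let $\Phi(x)$ count the $K$-rough integers in $[1,x]$, and put $\Pi_K=\prod_{p\le K}(1-1/p)$. The lattices
$$L(t)=t\cdot M(n/t),\qquad t\le n,\ t\text{ $K$-rough},$$
partition $[n]$.

Let $r(x)$ be the largest size of an admissible subset of $M(x)$. For $m\in M$ put $\Delta(m)=r(m)-r(m-1)$, so that $0\le\Delta(m)\le1$. Define
\begin{equation}\label{eq-alpha}
F_K(n)=\sum_{\substack{t\le n\\ t\text{ $K$-rough}}} r(n/t),\qquad \alpha^{(K)}=\Pi_K\sum_{m\in M}\frac{\Delta(m)}{m}.
\end{equation}
The next claim allows us to reassemble the lattices. Its proof is given in Section~\ref{sec-height}.

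\begin{claim}\label{cl-delete}
For $3\le K\le n$ there is a set $Z\subseteq[n]$ with $|Z|\ll n(\log K)^{-1/400}$ such that every pair $a\ne b$ in $[n]\setminus Z$ with $a+b\mid 2ab$ has height at most $K$.
\end{claim}

\begin{claim}\label{cl-glue}
If $A\subseteq[n]$ is admissible, then so is $\{m\in M:tm\in A\}$ for every $t$. Conversely, if $S_t\subseteq M(n/t)$ is admissible for every $K$-rough $t\le n$, then $(\bigcup_t tS_t)\setminus Z$ is admissible.
\end{claim}
\begin{proof}
The first statement holds because dilates of forbidden sets are forbidden. For the second, suppose that $(\bigcup_t tS_t)\setminus Z$ contains a forbidden set $F$, and use $(\dagger)$. By Claim~\ref{cl-delete} we have $w\le K$, so $u,v,w$ and $\ell$ are all $K$-smooth. Let $t$ be the largest $K$-rough divisor of $k$. Then $F\subseteq L(t)$, and so $F/t\subseteq S_t$. The pair $a/t,b/t$ has height $w$ and greatest common divisor $d/t$, and $w$ divides $\ell d/t=(k/t)w$. Hence $F/t$ is forbidden, a contradiction.
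\end{proof}

It follows that
\begin{equation}\label{eq-sandwich}
f(n)\le F_K(n)\le f(n)+O\big(n(\log K)^{-1/400}\big).
\end{equation}

\begin{claim}\label{cl-lattice}
For $3\le K\le\sqrt n$ we have $F_K(n)=\alpha^{(K)}n+O(n\log K/\log n)$.
\end{claim}
\begin{proof}
We have $\Pi_K\sum_{m\in M}1/m=1$ and
$$\Pi_K\sum_{m\in M}\frac{\log m}{m}=\sum_{p\le K}\frac{\log p}{p-1}\ll\log K.$$
Therefore, for $Y\ge2$,
\begin{equation}\label{eq-eta}
\eta_{K,Y}:=1-\Pi_K\sum_{m\in M(Y)}\frac1m\ll\frac{\log K}{\log Y}.
\end{equation}
Interchanging the order of summation gives $F_K(n)=\sum_{m\in M}\Delta(m)\Phi(n/m)$. The fundamental lemma of the sieve~\cite[Theorem 2.5]{HR} gives $\Phi(x)=x\Pi_K(1+O(\log K/\log x))$ for $x\ge K$. By this and~\eqref{eq-eta}, the terms with $m\le\sqrt n$ contribute $\alpha^{(K)}n+O(n\log K/\log n)$.

The same computation shows that $\sum_{m\in M(\sqrt n)}\Phi(n/m)=n+O(n\log K/\log n)$. Since $\sum_{m\in M}\Phi(n/m)=n$, the terms with $m>\sqrt n$ contribute $O(n\log K/\log n)$.
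\end{proof}

Let $n\to\infty$ with $K$ fixed. By~\eqref{eq-sandwich} and Claim~\ref{cl-lattice}, every limit point of $f(n)/n$ lies between $\alpha^{(K)}-O((\log K)^{-1/400})$ and $\alpha^{(K)}$. As $K$ is arbitrary, $f(n)/n$ has a limit $\alpha$, and
\begin{equation}\label{eq-rate}
0\le\alpha^{(K)}-\alpha\ll(\log K)^{-1/400}.
\end{equation}
Now take $\log K=(\log n)^{4/5}$ in~\eqref{eq-sandwich}, Claim~\ref{cl-lattice} and~\eqref{eq-rate}. This gives
$$f(n)=\alpha n+O\big(n(\log n)^{-1/500}\big).$$

Positivity of $\alpha$, which is Sawin's theorem, also follows from Claim~\ref{cl-delete}. Fix $K$ so that $|Z|\le n/2$ for all $n\ge K$. An integer lies in at most $K^2$ pairs of height at most $K$. A greedy choice from $[n]\setminus Z$ therefore gives a $2$-admissible set of size at least $n/(2K^2+2)$, and this set is $i$-admissible for every $i$.

\section{Forbidden sets of large height}\label{sec-height}
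In this section we prove Claim~\ref{cl-delete}. The estimates are stated in a form that will also give Theorem~\ref{thm-lower}. For a completely multiplicative function $h\ge0$ put
$$E(h;x)=\exp\Big(\sum_{p\le x}\frac{h(p)-1}{p}\Big).$$
We use Mertens' theorem and the following two standard bounds, whose implied constants are absolute.
\begin{itemize}
\item[(S1)] If $0\le h(p)\le3/2$ for all $p$, then $\sum_{m\le x}h(m)\ll xE(h;x)$ for $x\ge1$. See~\cite[Theorem III.3.5]{Ten}.
\item[(S2)] For each $p\le X$ let $R_p\subseteq(\mathbb Z/p\mathbb Z)^2$ satisfy $|R_p|\le3p$. The number of pairs of positive integers $u,v\le X$ whose reduction lies in no $R_p$ is $\ll X^2\exp(-\sum_{p\le X}|R_p|/p^2)$.
\end{itemize}
Statement (S2) is the upper bound sieve~\cite[Chapter 2]{HR}, applied with the primes $5\le p\le X^{1/10}$. The remainder term for a squarefree modulus $q\le X$ is $O(3^{\omega(q)}X)$, where $\omega(q)$ is the number of prime factors of $q$.

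The first claim is a special case of known bounds for multiplicative functions at polynomial arguments. We include a short proof.

\begin{claim}\label{cl-three}
If $h_1,h_2,h_3$ are completely multiplicative with values in $[0,1]$, then
$$\sum_{u,v\le X}h_1(u)h_2(v)h_3(u+v)\ll X^2E(h_1;X)E(h_2;X)E(h_3;X).$$
\end{claim}
\begin{proof}
For $j=1,2,3$, put each prime $p\le X$ into a set $P_j$ with probability $1-h_j(p)$, making all choices independently. Say that $(u,v)$ \emph{survives} if $u$, $v$ and $u+v$ have no prime factor in $P_1$, $P_2$ and $P_3$, respectively. This has probability at least $h_1(u)h_2(v)h_3(u+v)$.

If $p$ lies in $e_p$ of the three sets, then the survivors avoid $e_p$ lines through the origin modulo $p$, and these contain at least $e_pp-2$ points. By (S2) there are $\ll X^2\exp(-\sum_{p\le X}e_p/p)$ survivors. Take expectations, using independence and
$$\mathbb E\,e^{-e_p/p}=\exp\Big(\sum_{j=1}^3\frac{h_j(p)-1}{p}+O(p^{-2})\Big).\qedhere$$
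\end{proof}

Let $\Omega(m;y,x)$ be the number of prime factors of $m$ in $(y,x]$, counted with multiplicity. It is completely additive in $m$. Call $m$ \emph{$(y,s,T)$-regular} if
$$\Omega(m;y,x)\le s\log\frac{\log x}{\log y}+T\qquad\text{for all }x\ge y.$$

\begin{claim}\label{cl-regular}
Fix $1<\theta\le3/2$ and $s>(\theta-1)/\log\theta$. Let $2\le y\le n$ and $T\ge0$. The number of $m\le n$ that are not $(y,s,T)$-regular is $O(\theta^{-T}n)$, and $O(\theta^{-T}n/\log y)$ of them are $y$-rough. The implied constants depend only on $\theta$ and $s$.
\end{claim}
\begin{proof}
Put $x_j=y^{e^j}$. If $m$ is not regular, then $\Omega(m;y,x_j)>s(j-1)+T$ for some integer $j\ge1$. By (S1),
$$\sum_{m\le n}\theta^{\Omega(m;y,x_j)}\ll ne^{(\theta-1)j}.$$
So the number of such $m$ for a given $j$ is $\ll n\theta^{-T}e^{(\theta-1-s\log\theta)j}$, and the sum over $j$ converges. For $y$-rough $m$, set $h(p)=0$ for $p\le y$ when applying (S1). This gains a factor $O(1/\log y)$.
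\end{proof}

\begin{claim}\label{cl-weighted}
Fix $z_0,z_1,z_2,z_3\in(0,1)$ and $\lambda\ge0$ with
$$\rho:=\lambda-\sum_{j=0}^3(1-z_j)<-1.$$
Let $I\subseteq\{0,1,2,3\}$ and $2\le y\le K\le n$. Consider the quadruples $(m_0,m_1,m_2,m_3)=(k,u,v,w)$ of positive integers such that $w=u+v>K$, $kw^2\le4n$, and $m_j$ has no odd prime factor up to $y$ for each $j\in I$. The sum over these quadruples of
$$\Big(\frac{\log w}{\log y}\Big)^{\lambda}\prod_{j=0}^3z_j^{\Omega(m_j;y,w)}$$
is
$$O\left(\frac{n\log K}{(\log y)^{|I|}}\Big(\frac{\log K}{\log y}\Big)^{\rho}\right)+O_y\big(n(\log n)^{\rho+1}\big).$$
\end{claim}
\begin{proof}
Group the quadruples by the power of two $X$ with $X/2<w\le X$. Then $X>K$ and $k\le Y:=16n/X^2$, so we may assume $Y\ge1$. Define completely multiplicative functions $h_j$ as follows. Let $h_j(p)=z_j$ if $y<p\le X/2$, let $h_j(p)=0$ if $j\in I$ and $2<p\le y$, and let $h_j(p)=1$ otherwise. By (S1) and Claim~\ref{cl-three}, the group contributes
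\begin{equation}\label{eq-block}
\ll n\Big(\frac{\log X}{\log y}\Big)^{\lambda}E(h_0;Y)\prod_{j=1}^3E(h_j;X).
\end{equation}
By Mertens' theorem, $E(h_j;X)\ll(\log X/\log y)^{z_j-1}$, with a further factor $1/\log y$ if $j\in I$.

If $Y\ge X$, then $E(h_0;Y)\le E(h_0;X)$, so~\eqref{eq-block} is
$$\ll n(\log y)^{-|I|}\Big(\frac{\log X}{\log y}\Big)^{\rho}.$$
Since $\rho<-1$, summing over powers of two $X>K$ gives the first term.

If $1\le Y<X$, then $\log X\asymp\log n$ and $E(h_0;Y)\ll_y(\log 2Y)^{z_0-1}$. In this case~\eqref{eq-block} is
$$\ll_y n(\log n)^{\rho+1-z_0}(\log2Y)^{z_0-1}.$$
These values of $Y$ form a geometric progression with ratio $4$ and $O(\log n)$ terms. Hence the sum of $(\log 2Y)^{z_0-1}$ over them is $O((\log n)^{z_0})$, which gives the second term.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl-delete}]
Put $T=0.04\log\log K$, and let $Z_1$ be the set of integers in $[n]$ that are not $(2,1.04,T)$-regular. We may use Claim~\ref{cl-regular} with $\theta=1.07$, since $0.07/\log1.07<1.035$. As $0.04\log1.07>0.0027$, we get $|Z_1|\ll n(\log K)^{-1/400}$.

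Let $a\ne b$ in $[n]\setminus Z_1$ satisfy $a+b\mid2ab$ and have height $w>K$. Apply $(\dagger)$ with $\ell=2$, and abbreviate $\Omega(\,\cdot\,;2,w)$ to $\Omega$. This function ignores the prime $2$, so
$$2\Omega(k)+\Omega(u)+\Omega(v)+2\Omega(w)=\Omega(a)+\Omega(b)\le2.08\log\frac{\log w}{\log2}+2T.$$
Equivalently,
$$1\le4^T\Big(\frac{\log w}{\log2}\Big)^{1.04\log4}4^{-\Omega(k)}2^{-\Omega(u)}2^{-\Omega(v)}4^{-\Omega(w)}.$$
Apply Claim~\ref{cl-weighted} with $y=2$, $I=\emptyset$ and $(z_0,z_1,z_2,z_3)=(\frac14,\frac12,\frac12,\frac14)$. Here $\rho=1.04\log4-5/2<-1$. The number of such pairs is therefore
$$\ll4^Tn(\log K)^{\rho+1}=n(\log K)^{1.08\log4-3/2}.$$
The last exponent is less than $-0.0028$. Form $Z$ by adding to $Z_1$ one element of each of these pairs.
\end{proof}

\section{Bounds for the limits}\label{sec-bounds}

\subsection{Approximating the limit}
Truncate the series in~\eqref{eq-alpha} by setting
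$$\alpha^{(K,Y)}=\Pi_K\sum_{m\in M(Y)}\frac{\Delta(m)}{m}.$$
By~\eqref{eq-eta} and~\eqref{eq-rate}, there is an effective absolute constant $C$ such that
$$\alpha^{(K,Y)}-C(\log K)^{-1/400}\le\alpha\le\alpha^{(K,Y)}+\eta_{K,Y}.$$
Take $\log K$ to be a large constant times $\varepsilon^{-400}$, and $\log Y$ to be a larger constant times $\varepsilon^{-401}$. The two bounds then differ by at most $\varepsilon$. They can be evaluated by examining all subsets of $M(Y)$, which takes $\exp\exp(O(\varepsilon^{-401}))$ steps.

\subsection{Improving the classical examples}
We now prove Theorem~\ref{thm-lower}. We add a set $B$ of rough integers to a known example, and show that fewer than $|B|$ elements must then be removed.

\medskip
\noindent{\bf Step $0$.} We choose the parameters. Since $\log(5/2)=0.91629\ldots<11/12$, we have $1/3+\log(5/2)<5/4$. By continuity we can fix $\theta\in(4/3,3/2)$, $s>(\theta-1)/\log\theta$ and $s'>1$ such that
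$$\lambda:=s\log(4/3)+s'\log(5/2)<5/4.$$
Fix also $\tau$ with $\tau\log(4/3)<1<\tau\log\theta$. Below, $K$ is a large constant, $n$ is large in terms of $K$, and implied constants do not depend on $K$.

\medskip
\noindent{\bf Step $1$.} Let $B$ be the set of $K$-rough, $(K,s',T')$-regular integers in $(n/3,n/2]$, where $T'$ is a constant. This interval contains $(\Pi_K/6+o(1))n\gg n/\log K$ integers that are $K$-rough. As $s'>1$, Claim~\ref{cl-regular} applies to $s'$ with a base sufficiently close to $1$. We can therefore fix $T'$, independently of $K$, so that
\begin{equation}\label{eq-B}
|B|\gg n/\log K.
\end{equation}

\medskip
\noindent{\bf Step $2$.} Write $2B=\{2m:m\in B\}$. Let $\Gamma_1$ be the set of $a\in[n]$ such that $a+b\mid ab$ for some $b\in2B$ with $b\ne a$. Let $\Gamma_3$ be the set of $a\in[n]$ such that $1/a+1/b=1/c$ for some $c\in B$ and some $b\in[n]$ with $b\ne a$. We show that
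\begin{equation}\label{eq-Gamma}
|\Gamma_1|,\ |\Gamma_3|\le|B|/2.
\end{equation}
Put $T=\tau\log\log K$. By Claim~\ref{cl-regular}, only $O(n(\log K)^{-\tau\log\theta})$ integers $a\le n$ are not $(K,s,T)$-regular. It remains to count the regular ones. We use $(\dagger)$ with $\ell=1$, and write $\Omega$ for $\Omega(\,\cdot\,;K,w)$.

Let $a\in\Gamma_1$ be regular, with $a=kuw$ and $b=kvw\in2B$. Then $k,v,w$ have no odd prime factor up to $K$. Also $w\ge3$ divides twice a $K$-rough integer, so $w>K$. The regularity of $a$ and of $b/2$ gives
$$1\le(4/3)^T(5/2)^{T'}\Big(\frac{\log w}{\log K}\Big)^{\lambda}(3/4)^{\Omega(a)}(2/5)^{\Omega(b)}.$$
Apart from the factor $(4/3)^T(5/2)^{T'}$, this is the summand of Claim~\ref{cl-weighted} with $y=K$ and
$$(z_0,z_1,z_2,z_3)=(\tfrac3{10},\tfrac34,\tfrac25,\tfrac3{10}),\qquad I=\{0,2,3\}.$$

Let $a\in\Gamma_3$ be regular, with $a=kuw$ and $c=kuv\in B$. Then $k,u,v$ are $K$-rough. Since $u\ne v$, one of them exceeds $K$, so again $w>K$. The same inequality holds with $c$ in place of $b$, and now
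$$(z_0,z_1,z_2,z_3)=(\tfrac3{10},\tfrac3{10},\tfrac25,\tfrac34),\qquad I=\{0,1,2\}.$$

In both cases $\rho=\lambda-9/4<-1$ and $|I|=3$. Claim~\ref{cl-weighted} thus gives
$$|\Gamma_1|+|\Gamma_3|\ll n(\log K)^{-\tau\log\theta}+n(\log K)^{\tau\log(4/3)-2}+o(n),$$
where the last term is as $n\to\infty$ with $K$ fixed. Both exponents are less than $-1$. Comparing with~\eqref{eq-B} proves~\eqref{eq-Gamma} when $K$ is large enough.

\medskip
\noindent{\bf Step $3$.} Fix such a $K$, and consider
\begin{align*}
A_1&=\big(\{m\le n:m\text{ odd}\}\cup2B\big)\setminus\Gamma_1,\\
A_3&=\big(\{m\le n/4:m\text{ odd}\}\cup B\cup(n/2,n]\big)\setminus\Gamma_3,\\
A_\infty&=\big(B\cup(n/2,n]\big)\setminus\Gamma_3.
\end{align*}
By~\eqref{eq-Gamma}, their sizes exceed $n/2$, $5n/8$ and $n/2$, respectively, by at least $|B|/2-O(1)$. This is a positive proportion of $n$, so it remains to check that they contain no forbidden sets.

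Two odd numbers never satisfy $a+b\mid ab$. A pair of kind (F1) in $A_1$ would therefore have one element in $2B$ and the other in $\Gamma_1$, which is impossible.

Suppose that $1/a+1/b=1/c$ in $A_3$, with $a<b$. Then $c<n/2$ and $a<2c$. If $c\in B$, then $a\in\Gamma_3$, which is impossible. Otherwise $c\le n/4$, so $a<n/2$, and both $a$ and $c$ are odd. But if $c=kuv$ is odd, then $w=u+v$ is even, and so is $a=kuw$. Hence $A_3$ is $3$-admissible.

Finally, $A_\infty\subseteq A_3$ contains no relation with two summands. It contains none with three or more, because $1/c<3/n$ for every $c\in A_\infty$. This proves Theorem~\ref{thm-lower}.

\section{Number of admissible subsets of $[n]$}\label{sec-count}
To treat $g(n)$, redefine $r(x)$ as the logarithm to base $2$ of the number of admissible subsets of $M(x)$. Adding one element to the ground set multiplies this number by a factor between $1$ and $2$, so we still have $0\le\Delta(m)\le1$. Define $F_K(n)$ by~\eqref{eq-alpha}. Then $2^{F_K(n)}$ counts the families $(S_t)_t$ of admissible sets $S_t\subseteq M(n/t)$.

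By Claim~\ref{cl-glue}, every admissible subset of $[n]$ gives such a family, and is determined by it. Conversely, the map $(S_t)_t\mapsto(\bigcup_t tS_t)\setminus Z$ produces admissible sets and is at most $2^{|Z|}$-to-one. Hence
$$\log_2g(n)\le F_K(n)\le\log_2g(n)+|Z|,$$
which is~\eqref{eq-sandwich} with $\log_2g(n)$ in place of $f(n)$.

Claim~\ref{cl-lattice}, the deduction following it, and the algorithm of Section~\ref{sec-bounds} use only this inequality and $0\le\Delta(m)\le1$. They give the formula for $g(n)$ and the approximation of $\beta$. Since $g(n)\ge2^{f(n)}$, we have $\beta\ge2^\alpha>1$. Theorem~\ref{thm-main} is now proved.

\section{General dilation-invariant families}\label{sec-general}
We turn to Theorem~\ref{thm-general}. As in the proof of Davenport and Erd\H{o}s~\cite{DE}, we start from the identity $\log m=\sum_{d\mid m}\Lambda(d)$, where $\Lambda$ is the von Mangoldt function. A set is now called admissible if it contains no member of $\cF$. Put $f(x)=f(\lfloor x\rfloor)$ and $\delta_m=f(m)-f(m-1)\in\{0,1\}$.

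Let $x\ge1$, and let $A\subseteq[1,x]$ be admissible of size $f(x)$. For each $d$, the set $\{m:dm\in A\}$ is admissible. Since $\sum_{m\le x}\log(x/m)\le x$, we obtain
$$f(x)\log x-x\le\sum_{m\in A}\log m\le\sum_{d\le x}\Lambda(d)f(x/d)=\sum_{m\le x}\delta_m\psi(x/m),$$
where $\psi(z)=\sum_{d\le z}\Lambda(d)$. The prime number theorem gives $\psi(z)=z+O(z/\log^2(2z))$ for $z\ge1$. The right-hand side is therefore
$$x\sum_{m\le x}\frac{\delta_m}{m}+O(x)=x\int_1^x\frac{f(z)}{z^2}\,dz+O(x).$$
Write $\phi(\sigma)=e^{-\sigma}f(e^\sigma)$. We have shown that, for an absolute constant $C_0>0$ and all $\sigma>0$,
$$\phi(\sigma)\le G(\sigma):=\frac1\sigma\Big(C_0+\int_0^\sigma\phi\Big).$$

The function $G$ is locally absolutely continuous, and $G'=(\phi-G)/\sigma\le0$ almost everywhere. So $G$ decreases to a limit $\gamma$. The mean of $\phi$ over $[0,\sigma]$ tends to $\gamma$, while $\limsup\phi\le\gamma$. It follows that $\gamma=\limsup\phi=\alpha$. From
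$$|\phi-\alpha|=2\max(\phi-\alpha,0)-(\phi-\alpha)$$
we see that the mean of $|\phi-\alpha|$ over $[0,\sigma]$ tends to $0$. Since $f(z)/z=f(n)/n+O(1/n)$ for $n\le z<n+1$, this says that
$$\frac1{\log x}\sum_{n\le x}\frac1n\Big|\frac{f(n)}n-\alpha\Big|\to0,$$
which proves the first statement.

For the second, define $r$, $F_K$ and $\alpha^{(K)}$ for $\cF$ as in Section~\ref{sec-size}. Claim~\ref{cl-lattice} remains valid. Let $\cF_K$ consist of all dilates of those members of $\cF$ that lie in $M$. This family is contained in $\cF$ and is closed under dilation. Each of its members is a $K$-rough multiple of a member of $\cF$ lying in $M$, so its extremal function is exactly $F_K$.

Apply the argument above to $\cF_K$. The resulting function $G_K$ decreases to $\lim F_K(n)/n=\alpha^{(K)}$. Moreover $F_K(x)=f(x)$ for $x\le K$, so $G_K(\log K)=G(\log K)$. Together with $f\le F_K$, this gives
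$$\alpha\le\alpha^{(K)}\le G(\log K).$$
The right-hand side tends to $\alpha$ as $K\to\infty$, and Theorem~\ref{thm-general} follows.

\section{Concluding remarks}
We have obtained asymptotic formulas for four extremal problems on unit fractions, and shown that lattice upper bounds converge to the upper extremal density in every dilation-invariant problem. Two questions remain. The first is to find good numerical values for the constants $\alpha_i$, which would require a much sharper and explicit form of Claim~\ref{cl-delete}. The second is whether $f_\infty(n)/n$ converges along all integers. Our proof of Claim~\ref{cl-delete} uses the parametrisation $(\dagger)$, and does not cover relations with three or more summands.

\end{document}
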